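\documentclass[aps,prl,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Resistivity of a Two-Channel Kondo Lattice Model in Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transverse conductivity of a two-channel Kondo lattice built on a chiral metal is calculated in two or more dimensions, for nearest neighbor hopping of any strength and with all vertex corrections. The lattice is periodic, does not order, and retains an entropy $\frac12\ln2$ per site. As $T\to0$ its resistivity tends to a nonzero constant, which is found in closed form and depends on neither the Kondo coupling nor the filling. The incoherent metal, previously obtained as an enforced paramagnetic solution in infinite dimensions, is therefore the true low temperature state of a finite dimensional model. The leading correction is linear in $T$, and a spin or channel field removes the residual scattering.
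\end{abstract}

\pacs{71.27.+a, 72.10.Fk, 75.20.Hr}
\maketitle

The heavy fermion metal UBe$_{13}$ is a stoichiometric crystal, yet its resistivity is still of order 100 $\mu\Omega$\,cm when it becomes superconducting. Cox proposed that this is intrinsic \cite{cox,review}. A moment shared by two conduction channels is never fully screened, so a periodic array of such moments may scatter as though it were disordered. The resulting state is called the incoherent metal. To my knowledge it has remained open whether this can be the low temperature state of a clean lattice in finite dimensions.

The model studied here is a periodic array of Kondo sites joined by chiral wires. With $\hbar=k_B=1$,
\begin{align}
{\cal H}={}&\sum_{jj'f}\int dx\,\psi^\dagger_{jf}
\big(-iv\delta_{jj'}\partial_x+\hat h_{jj'}\big)\psi_{j'f}\nonumber\\
&+\sum_R\Big\{V\sum_f\big[c^\dagger_{Rf}\psi_{jf}(na)+{\rm h.c.}\big]+{\cal H}_R\Big\},
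\nonumber\\
{\cal H}_R={}&\epsilon\sum_f c^\dagger_{Rf}c_{Rf}+J\,\vec S_R\cdot\vec s_R .
\label{ham}
\end{align}
The index $j$ labels $W\ge3$ infinite wires with spacing $a_\perp$ and periodic transverse boundary conditions. The matrix $\hat h$ has the element $-t$ between neighboring wires. The sites $R=(n,j)$ form columns at $x=na$, $n=1,\dots,L$. Each carries a spin $1/2$ moment $\vec S_R$, coupled with $J>0$ to the spin $\vec s_R$ of its conduction orbital. The flavor $f$ runs over two spins and $k$ channels, with $k=2$ unless stated otherwise. The wires alone form the chiral metal found at the surface of a layered quantum Hall system \cite{chiral}.

Cox found a residual resistivity under three conditions: infinite dimension, a Lorentzian density of states produced by hopping of infinite range, and an enforced paramagnetic state \cite{cox}. Numerical work removed the second condition \cite{jarrell,anders}. It also showed that the infinite dimensional paramagnet gives way to magnetic, channel or superconducting order \cite{order}, and the residual resistivity has itself been read as a sign that this state cannot be the ground state \cite{anders}. A large degeneracy expansion gives a resistivity that vanishes with $T$ \cite{tsuruta}. Recent finite dimensional studies concern intersite correlations and ordering \cite{finite}.

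Several of the tools used below are known. On a single chiral wire, Kondo impurities have no RKKY interaction and each keeps its residual entropy \cite{anyons,lotem}. A chiral impurity can be represented by an operator on the states of the thermal circle \cite{loops}. Treating $x$ as a time is standard for the disordered chiral metal \cite{bfz}, whose interlayer conductivity with Coulomb interactions is known for weak tunneling \cite{tomlinson}. What is added here is the solution for coupled wires at arbitrary $t$, and a bound that controls the conductivity of the infinite lattice.

In this paper I remove all three of Cox's conditions, at the price of chirality. I show that (i) at every temperature the free energy per site and the local Green's function of Eq.~(\ref{ham}) are exactly those of one impurity with a Lorentzian density of states, so that no order develops; and (ii) the conductivity $\sigma(\omega)$ across the wires obeys
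\begin{equation}
\lim_{T\to0}\,\lim_{L\to\infty}\sigma(wT)=\sigma_0
\equiv\frac{ke^2}{\pi}\,\frac{t^2a\,a_\perp}{v^2}
\qquad(k=2)
\label{main}
\end{equation}
for every $w$ with ${\rm Im}\,w>0$, uniformly in $W$. The residual resistivity is thus $\rho_0=1/\sigma_0$. I then obtain the leading temperature correction and the crossover in a field. Everything below also holds if the wires form a $(d-1)$-dimensional cubic lattice, with $\sigma_0$ multiplied by $a_\perp^{2-d}$.

The only outside input is the known solution for one impurity. One site on one wire is a Kondo impurity whose bare density of states is a Lorentzian of half width $D=V^2/2v$. If $G$ is its orbital Green's function, the amplitude for an electron to pass it is
\begin{equation}
S(i\omega)=1-2iDG(i\omega),\qquad \omega>0 .
\label{smat}
\end{equation}
The wire fermions decompose into $SU(2)_k$ conformal towers of spin $s=0,\frac12,\dots,\frac k2$, where $s$ is a half integer exactly when the fermion number is odd. Let $T\to0$ at fixed $\omega/T$. A correlation function joining incoming fields in tower $s$ to outgoing fields then tends to the free one, multiplied by a potential scattering phase and by \cite{al,loops}
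\begin{equation}
\lambda_s=\frac{\cos[(2s+1)\pi/(k+2)]}{\cos[\pi/(k+2)]} .
\label{lambda}
\end{equation}
For two channels $\lambda_{1/2}=0$. Thus \emph{every} correlation function with an odd number of incoming fields vanishes at the fixed point, and not only $S$ \cite{ml}. The leading irrelevant operators have dimension $3/2$, so the corrections are $O(\sqrt{T/T_K})$, where $T_K$ is the Kondo temperature \cite{al}.

To pass to the lattice, start from the propagator of the wires at a Matsubara frequency $\omega$,
\begin{equation}
g(x,i\omega)=-\frac iv\,{\rm sgn}(\omega)\,\theta(\omega x)\,
e^{-(\omega+i\hat h)x/v},
\label{prop}
\end{equation}
with $\theta(0)=\frac12$. Introduce an auxiliary Fock space with Fermi operators $b_{jf}(\omega)$, and a vacuum $|0\rangle$ in which the modes with $\omega<0$ are filled. Let these operators evolve in $x$ under $v^{-1}\sum_\omega:\!b^\dagger(\omega+i\hat h)b\!:$. Their $x$-ordered vacuum propagator, times $-i/v$, is Eq.~(\ref{prop}). By Wick's theorem, thermal averages of the wire fields equal $x$-ordered vacuum averages after the substitution
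\begin{equation}
\psi(\tau)\to\sqrt{\frac{iT}{v}}\sum_\omega e^{-i\omega\tau}b(\omega),\quad
\bar\psi(\tau)\to\sqrt{\frac{iT}{v}}\sum_\omega e^{i\omega\tau}b^\dagger(\omega).
\label{subst}
\end{equation}
Call $\hat N=\sum(\omega/2\pi T):\!b^\dagger b\!:$ the level. Each particle or hole contributes a positive half-odd integer to it. Every level is therefore finite dimensional, and $|0\rangle$ is the only state of level zero. Evolution from one column to the next is $e^{-2\pi Ta\hat N/v}\,U$, where
$U=\exp[-i(a/v)\sum:\!b^\dagger\hat hb\!:]$ is unitary and conserves $\hat N$.

Now integrate out the orbital and the moment at $R$. At $x=0$, Eq.~(\ref{prop}) is diagonal in $j$ and equals $-i\,{\rm sgn}(\omega)/2v$. Different sites in one column are therefore not contracted with each other, and contractions at a single site produce exactly the Lorentzian bath. The site is replaced by $Z_RM_R$, where $Z_R$ is the partition function of the single impurity and
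\begin{equation}
M_R=\;:\!\Big\langle\exp\Big\{-\sqrt{2iD}\sum_{\omega f}
\big(\bar c\,b_j+b_j^\dagger c\big)\Big\}\Big\rangle_{\rm imp}\!:\;.
\label{mop}
\end{equation}
Matrix elements of $M_R$ are the single impurity correlation functions between incoming and outgoing fields. The diagonal element is $S(i\omega)$ for one particle of frequency $\omega$, and $S(i\omega)^*$ for one hole of frequency $-\omega$.

Frequency conservation implies that $M_R$ conserves the level of its wire, so $M_R|0\rangle=|0\rangle$. Since also $U|0\rangle=|0\rangle$,
\begin{equation}
Z=Z_{\rm wires}\prod_R Z_R .
\label{free}
\end{equation}
Inserting operators of zero total frequency at one site preserves the level as well. Hence $G_{RR}(i\omega)=G(i\omega)$: the local solution that Cox used in infinite dimensions is exact here in two.

Equation (\ref{free}) still holds if arbitrary static fields, different on each site, are added to ${\cal H}_R$. Every static susceptibility of a spin, channel, composite or pair operator is then strictly local, and the free energy is as smooth as that of one impurity. There is no transition at any $T>0$. At $T=0$ the polarization in a field $H$ vanishes as $H\ln(T_K/H)$ \cite{ms}, so there is no spontaneous order there either. The entropy per site tends to the impurity value $\frac12\ln2$ \cite{bethe}. This establishes (i).

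For transport I need one more property, valid at all temperatures and in any field:
\begin{equation}
\|M_R\|\le1 .
\label{contr}
\end{equation}
First note that $M_R^\dagger$ also represents a physical site. Complex conjugation of an impurity correlation function exchanges $c$ with $\bar c$ and replaces ${\cal H}_R$ by its image ${\cal H}_R'$ under the antiunitary particle-hole transformation, which leaves the Lorentzian bath unchanged. In the term of order $D^m$ in Eq.~(\ref{mop}), restoring the order of $c$ and $\bar c$ gives $(-1)^m$. This cancels the sign from conjugating $(2iD)^m$. Thus $M_R^\dagger$ is Eq.~(\ref{mop}) for ${\cal H}_R'$.

Next place $p$ pairs of sites, alternately ${\cal H}_R$ and ${\cal H}_R'$, in the interval $0<x<1$ of a single wire. Take any matrix element of $(M_R^\dagger M_R)^p$ between Fock basis states of a given level. Up to a nonzero factor independent of $p$, it is a Fourier coefficient of a time ordered thermal average of the operators $\int_{-1}^0\psi\,dx$, $\int_1^2\psi\,dx$ and their adjoints. These operators have norm one, so H\"older's inequality bounds the average by one for every $p$. The powers of the positive matrix $M_R^\dagger M_R$ are therefore bounded on each level. Its eigenvalues cannot exceed one, which is Eq.~(\ref{contr}).

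The transverse current is $e\psi^\dagger u\psi$. The velocity matrix $u$ commutes with $\hat h$, has no diagonal elements, and obeys ${\rm tr}\,u^2=2Wt^2a_\perp^2$. By Eq.~(\ref{subst}), the component of the current at frequency $\Omega=2\pi NT>0$ is $(ieT/v)I_\Omega$, with
\begin{equation}
I_\Omega=\sum_{\omega f}b_f^\dagger(\omega+\Omega)\,u\,b_f(\omega).
\end{equation}
The state $I_\Omega|0\rangle$ has level $N$ and squared norm $2kN\,{\rm tr}\,u^2$, while $I_{-\Omega}|0\rangle=0$. Let $|I\rangle$ be the normalized state. It is unchanged by the hopping, because $[u,\hat h]=0$.

In the Kubo formula the contact term at $x=x'$ cancels the diamagnetic term, as it does for free wires. The rest is $-1/\Omega$ times the current correlation function $-(e^2T/v^2)\langle I_{-\Omega}(x)I_\Omega(x')\rangle$. Per unit width,
\begin{equation}
\sigma(x,x';i\Omega)=\frac{2\sigma_0}{a}\,\theta(x-x')\,
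e^{-\Omega(x-x')/v}\,C_n ,
\end{equation}
where $n$ columns lie between $x'$ and $x$. Here $C_0=1$ and $C_n=\langle I|M(UM)^{n-1}|I\rangle$, with $M=\prod_jM_{(n,j)}$ the operator of one column. No diagram has been dropped.

Put $y=\Omega a/v$ and $z=e^{-y}$. Integrate over $x$ and average over $x'$. Since $|C_n|\le1$ by Eq.~(\ref{contr}), the limit $L\to\infty$ exists and is
\begin{align}
\frac{\sigma(i\Omega)}{\sigma_0}&=\frac{2(y-1+z)}{y^2}+\frac{2(1-z)^2}{y^2}\,X,
\label{kubo}\\
X&=\sum_{n\ge1}z^{n-1}C_n=\langle I|M(1-zUM)^{-1}|I\rangle .\nonumber
\end{align}
For $V=0$ all $C_n=1$, and this reduces to the Drude form $2\sigma_0/y$.

The one-channel lattice provides a control. At $N=1$ the particle and the hole each occupy the lowest level of a wire, where $M_R$ is a number. Then $M|I\rangle=|S(i\pi T)|^2|I\rangle$, and at every temperature
\begin{equation}
X=\frac{|S(i\pi T)|^2}{1-z|S(i\pi T)|^2}\qquad(\Omega=2\pi T).
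\label{first}
\end{equation}
For $k=1$ the impurity is a local Fermi liquid, with $1-|S(i\pi T)|^2=O(T/T_K)$. Hence $\sigma(2\pi iT)$ diverges as $1/T$, as it must in a clean metal. Chirality by itself produces no residual resistivity.

For two channels the sum in Eq.~(\ref{kubo}) has to be controlled at every $N$. The factor $z$ cuts it off only after $\sim v/aT$ columns, and $M$ does not damp states in which every wire holds an even number of fermions. Amplitude that leaks into such states could in principle return after a long distance. The following estimate shows that this contribution is small.

Let $\eta$ be the largest norm of $M_R$ on the half integer levels below $N$ of one wire. Let $\Pi$ project, within level $N$, on states in which some wire has half integer level. Such wires occur in pairs, because $N$ is an integer. Since $M$ conserves the level of each wire and is a product over wires,
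\begin{equation}
[M,\Pi]=0,\qquad \|M\Pi\|\le\eta^2,\qquad \|M\|\le1 .
\label{props}
\end{equation}
The particle and the hole in $|I\rangle$ are on different wires, so $\Pi|I\rangle=|I\rangle$. Write $M|I\rangle=C_1|I\rangle+|r\rangle$. Then $\Pi|r\rangle=|r\rangle$, and both $|C_1|$ and $\|r\|$ are at most $\eta^2$. Define $|\xi\rangle$ by
\begin{equation}
(1-zUM)^{-1}|I\rangle=\frac{|I\rangle+|\xi\rangle}{1-zC_1}.
\end{equation}
Using $U|I\rangle=|I\rangle$ gives $|\xi\rangle=zU(|r\rangle+M|\xi\rangle)$. Take the norm of both sides and separate the ranges of $\Pi$ and $\Pi'=1-\Pi$:
\begin{equation}
\|\Pi\xi\|^2+\|\Pi'\xi\|^2\le\big(\|r\|+\eta^2\|\Pi\xi\|\big)^2+\|\Pi'\xi\|^2 .
\end{equation}
The undamped part cancels, leaving $\|\Pi\xi\|\le\|r\|/(1-\eta^2)$ whenever $\eta<1$. Finally $(1-zC_1)X=C_1+\langle I|M\Pi|\xi\rangle$, so that
\begin{equation}
\Big|X-\frac{C_1}{1-zC_1}\Big|\le\frac{\eta^2\|r\|}{(1-\eta^2)^2}
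\le\frac{\eta^4}{(1-\eta^2)^2}.
\label{bound}
\end{equation}
The bound does not involve $W$, $t$ or $z$.

At fixed $N$, the number $\eta$ is determined by finitely many single impurity correlation functions, each with an odd number of incoming fields. For $k=2$, Eq.~(\ref{lambda}) gives $\eta=O(\sqrt{T/T_K})$. Hence $X\to0$ and $y\to0$, and Eq.~(\ref{kubo}) gives $\sigma(2\pi iNT)\to\sigma_0$ for every $N\ge1$.

This determines the limit at other frequencies too. The functions $w\mapsto\sigma(wT)$ are analytic with nonnegative real part for ${\rm Im}\,w>0$, so they form a normal family. For any limit function $\sigma_*$, the bounded function $(\sigma_*-\sigma_0)/(\sigma_*+\sigma_0)$ vanishes at all $w=2\pi iN$. By Blaschke's theorem it vanishes identically. This proves Eq.~(\ref{main}). In particular, the absorption ${\rm Re}\,\sigma(\omega)$, averaged over a Lorentzian window whose width is any fixed fraction of $T$, tends to $\sigma_0$.

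The argument extends to every even $k$. There $\eta\to\lambda_{1/2}<1$, $C_1\to\lambda_{1/2}^2$ and $r\to0$, because all one-fermion states lie in the tower $s=\frac12$. The first inequality in Eq.~(\ref{bound}) then gives the limit $\sigma_0(1+\lambda_{1/2}^2)/(1-\lambda_{1/2}^2)$.

The two-channel result has a simple interpretation. A column conserves the charge on each wire but destroys all coherence between wires, and so erases the transverse velocity. Between columns an electron moves freely for a time $a/v$ and acquires a mean square displacement $2(ta_\perp a/v)^2$. The diffusion constant is $t^2a_\perp^2a/v$, and the Einstein relation with the density of states $2/\pi va_\perp$ of the wires reproduces $\sigma_0$. Neither $J$ nor $\epsilon$ enters, because the loss of coherence is complete whatever their values.

The leading temperature correction comes from $C_1$ alone. At fixed $N$, Eqs.~(\ref{kubo}) and (\ref{bound}) give
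\begin{align}
\sigma(i\Omega)/\sigma_0&=1-y/3+2C_1+O(T^2),\nonumber\\
C_1&=\frac1N\sum_{0<\omega<\Omega}S(i\omega)\,S(i\Omega-i\omega)^* .
\label{cone}
\end{align}
I continue this expansion to zero frequency order by order, as is done for one impurity \cite{al}. The term $y/3$ is reactive and drops out.

To first order in an operator of dimension $3/2$, the correlation function of an incoming and an outgoing field at $\mp x$ is a conformal three point function integrated around the thermal circle \cite{al}. With $q=e^{-4\pi Tx/v}$ and $\omega_l=(2l+1)\pi T$, it reads
\begin{align}
\sum_{l\ge0}\frac{S(i\omega_l)}{S(i\pi T)}\,q^l
&=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{(1-q)^{1/2}}{|1-\sqrt q\,e^{i\phi}|^{3}}\nonumber\\
&=\frac1{1-q}\,P_{1/2}\Big(\frac{1+q}{1-q}\Big),
\end{align}
where $P_{1/2}$ is a Legendre function. The singularity $(4/\pi)(1-q)^{-3/2}$ makes the coefficients grow as $8\sqrt l/\pi^{3/2}$. If $S(i\omega)\simeq A\sqrt\omega$ at $T=0$, it follows that $|S(i\pi T)|^2=\pi^4|A|^2T/32$.

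The sum in Eq.~(\ref{cone}) is a convolution. Put $q=e^{-2\vartheta}$ and $F(\vartheta)=P_{1/2}(\coth\vartheta)^2$. Cauchy's formula gives $C_1=|S(i\pi T)|^2\,\gamma(N)/N$, with
\begin{equation}
\gamma(N)=\frac1{4\pi i}\int d\vartheta\,\frac{e^{2N\vartheta}F(\vartheta)}{\sinh^2\vartheta}.
\label{hankel}
\end{equation}
The contour runs counterclockwise around the negative real axis. This form is analytic and polynomially bounded for ${\rm Re}\,N\ge0$, so it is the required continuation.

Legendre's equation implies $F'''=4YF'+2Y'F$, with $Y=3/(4\sinh^2\vartheta)$. For any function $\varphi$, the combination $B=\varphi F''-\varphi'F'+(\varphi''-4Y\varphi)F$ therefore obeys
\begin{equation}
B'=(\varphi'''-4Y\varphi'-2Y'\varphi)\,F .
\end{equation}
The bracket equals $1/\sinh^2\vartheta$ for $\varphi=-\coth\vartheta$, and $\vartheta/\sinh^2\vartheta$ for $\varphi=1-\vartheta\coth\vartheta$. Both $\gamma(0)$ and $\gamma'(0)$ thus reduce to the jump of $B$ across the axis at $\vartheta\to-\infty$.

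The jump of $F$ is $(8i/\pi)P_{1/2}Q_{1/2}$, evaluated at $\coth|\vartheta|$, and it tends to $(8i/\pi)(|\vartheta|+{\rm const})$. The jumps of $B$ are then $0$ and $8i/\pi$ for the two choices of $\varphi$. Hence $\gamma(0)=0$, $\gamma'(0)=4/\pi^2$, and
\begin{equation}
\rho(T)=\rho_0\Big[1-\frac{\pi^2}{4}|A|^2T+\cdots\Big].
\label{linear}
\end{equation}
In the notation of Ref.~\cite{cox}, $|A|^2=2\tilde a^2/T_K$. The correction is linear in $T$, rather than proportional to $\sqrt T$, because the particle and the hole must each survive a separate impurity.

A spin or channel field $H$ introduces the scale $T_H\propto H^2/T_K$. For $T_H\ll T\ll T_K$, Eq.~(\ref{bound}) applies with $\eta^2=O(T/T_K+T_H/T)$. The zero frequency limit of $C_1$ is the Fermi window average of $|S|^2$ over energies and flavors, so the magnetoresistance is negative and proportional to $H^2/TT_K$.

At the first Matsubara frequency the whole crossover follows from Eq.~(\ref{first}). Mitchell and Sela obtained the impurity amplitude for $T,T_H\ll T_K$ [Eq.~(12) of Ref.~\cite{ms}, with $T^*=T_H$]. Continued to the first Matsubara point of the half plane in which it is analytic, it has the same modulus for all flavors,
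\begin{equation}
|S(i\pi T)|=\sqrt\alpha\,\frac{\Gamma(\frac12+\alpha)}{\Gamma(1+\alpha)},
\qquad \alpha=\frac{T_H}{2\pi T}.
\end{equation}
For $T,T_H\to0$ at fixed $\alpha$ this gives
\begin{equation}
\frac{\sigma_0}{\sigma(2\pi iT)}=
\frac{\Gamma(1+\alpha)^2-\alpha\,\Gamma(\frac12+\alpha)^2}
{\Gamma(1+\alpha)^2+\alpha\,\Gamma(\frac12+\alpha)^2}.
\label{scaling}
\end{equation}
This is an explicit scaling function of $H^2/T$, of the kind anticipated in Ref.~\cite{cox}. It falls from $1-2\pi\alpha$ in weak fields to $1/8\alpha$ in strong fields, where the Drude behavior of a clean metal is restored. It is a quantity at imaginary frequency, and I have not obtained the full dc crossover.

The bearing of these results on real materials has limits. The lattice is resistive only across the wires, and transport along them is ballistic. Equation (\ref{free}) relies on strictly linear dispersion. Band curvature or bulk bands would generate a weak RKKY interaction \cite{lotem}, and the logarithmic local susceptibility should then lead to order at some low temperature. The model is therefore not a description of UBe$_{13}$. It does show that periodicity and finite dimension do not by themselves forbid the mechanism proposed for that compound. Note also that Eq.~(\ref{main}) resolves frequencies only down to an arbitrarily small fixed fraction of $T$. It does not exclude a still narrower feature whose weight, measured on the scale $T$, vanishes as $T\to0$. The dc coefficient in Eq.~(\ref{linear}) relies on the usual order by order continuation.

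To summarize, a periodic two-channel Kondo lattice on a chiral metal has been solved at low temperature in any dimension $d\ge2$. It remains paramagnetic without any constraint, and its transverse resistivity tends to the exact nonzero value given by Eq.~(\ref{main}). The leading correction is linear in $T$, and a symmetry breaking field restores a clean metal. Whether a finite dimensional lattice without chirality can sustain the same state remains open.

\begin{thebibliography}{99}
\bibitem{cox} D. L. Cox, arXiv:cond-mat/9405049 (1994).
\bibitem{review} D. L. Cox and A. Zawadowski, Adv. Phys. {\bf 47}, 599 (1998).
\bibitem{chiral} J. T. Chalker and A. Dohmen, Phys. Rev. Lett. {\bf 75}, 4496 (1995); L. Balents and M. P. A. Fisher, Phys. Rev. Lett. {\bf 76}, 2782 (1996).
\bibitem{jarrell} M. Jarrell, H. Pang, D. L. Cox, and K. H. Luk, Phys. Rev. Lett. {\bf 77}, 1612 (1996).
\bibitem{anders} F. B. Anders, M. Jarrell, and D. L. Cox, Phys. Rev. Lett. {\bf 78}, 2000 (1997).
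\bibitem{order} M. Jarrell, H. Pang, and D. L. Cox, Phys. Rev. Lett. {\bf 78}, 1996 (1997); S. Hoshino, J. Otsuki, and Y. Kuramoto, Phys. Rev. Lett. {\bf 107}, 247202 (2011), and arXiv:1210.7310.
\bibitem{tsuruta} A. Tsuruta and K. Miyake, arXiv:1506.01771.
\bibitem{finite} Y. Ge and Y. Komijani, arXiv:2201.06681; S. Martin, M. Raczkowski, F. F. Assaad, and T. Grover, arXiv:2510.19937.
\bibitem{anyons} P. L. S. Lopes, I. Affleck, and E. Sela, Phys. Rev. B {\bf 101}, 085141 (2020); D. Gabay, C. Han, P. L. S. Lopes, I. Affleck, and E. Sela, Phys. Rev. B {\bf 105}, 035151 (2022).
\bibitem{lotem} M. Lotem, E. Sela, and M. Goldstein, Phys. Rev. Lett. {\bf 129}, 227703 (2022).
\bibitem{loops} C. Bachas and M. R. Gaberdiel, JHEP {\bf 11} (2004) 065; D. Gaiotto, J. H. Lee, and J. Wu, JHEP {\bf 04} (2021) 268.
\bibitem{bfz} L. Balents, M. P. A. Fisher, and M. R. Zirnbauer, Nucl. Phys. B {\bf 483}, 601 (1997).
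\bibitem{tomlinson} J. W. Tomlinson, J.-S. Caux, and J. T. Chalker, arXiv:cond-mat/0506223.
\bibitem{al} I. Affleck and A. W. W. Ludwig, Phys. Rev. B {\bf 48}, 7297 (1993); A. W. W. Ludwig and I. Affleck, Nucl. Phys. B {\bf 428}, 545 (1994).
\bibitem{ml} J. M. Maldacena and A. W. W. Ludwig, Nucl. Phys. B {\bf 506}, 565 (1997).
\bibitem{ms} A. K. Mitchell and E. Sela, Phys. Rev. B {\bf 85}, 235127 (2012), arXiv:1203.4456.
\bibitem{bethe} N. Andrei and C. Destri, Phys. Rev. Lett. {\bf 52}, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, J. Stat. Phys. {\bf 38}, 125 (1985).
\end{thebibliography}

\end{document}
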